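\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{convention}{Convention}
\newtheorem{remark}{Remark}[section]
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tx}{\widetilde{x}_1}
\newcommand{\ty}{\widetilde{y}_1}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tL}{\widetilde{L}}

\title{\Large\bf A Short Proof of Exact Tail Asymptotics\\
for Random Walks in the Quarter Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li and Zhao on the dominant
singularities and exact tail asymptotics of a stable nearest-neighbour
random walk in the quarter plane. One elementary drift inequality is used
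twice. Applied to a sum of two exponentials, it shows that the boundary
generating functions converge up to their predicted singularities. Applied
to the minimum of a harmonic and a superharmonic function, it shows that
these singularities do not cancel. No Riemann surface, conformal mapping or
large deviation bound is needed. All four types of asymptotics are obtained
with their constants, including the periodic cases, and the non-vanishing
hypothesis of the original theorem is removed.
\end{abstract}

\section{Introduction}

The stationary distribution $\pi_{m,n}$ of a reflected random walk in the
quarter plane is seldom explicit, but its tail can be described exactly. Li
and Zhao~\cite{LZ} showed that, for a stable non-singular walk of genus~1,
$\pi_{n,0}$ decays geometrically with a prefactor $1$, $n^{-1/2}$,
$n^{-3/2}$ or $n$, and with a constant that may depend on the parity of
$n$. Their main theorem \cite[Theorem~4.8]{LZ} gives the behaviour of the
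generating function $\pi_1(x)$ of this sequence at its dominant
singularities. Their Theorem~5.1 translates it into tail asymptotics.

The kernel method substitutes a root $y=Y_0(x)$ of the kernel into the
stationary equation. This expresses $\pi_1(x)$ as a quotient whose numerator
contains the other boundary generating function $\pi_2(Y_0(x))$. The
candidate singularities can be read from the quotient. The work lies in
proving that the quotient is valid up to the first candidate, that no other
singularity has the same modulus, and that the unknown numerator does not
cancel the candidate.

For the first point, Li and Zhao use the continuation on a Riemann surface
and the conformal mappings of Fayolle, Iasnogorodski and
Malyshev~\cite{FIM}. For the second, they follow the zeros of a polynomial
of degree six along a path in the space of walks. The third is a hypothesis
of their theorem, which they conjecture to be superfluous. The
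survey~\cite{Zhao} takes the same route. Kobayashi and Miyazawa~\cite{KM1},
adapting Dai and Miyazawa~\cite{DM}, gave a proof without Riemann surfaces.
It starts from the convergence domain found in~\cite{KM2}, a paper that
draws on a stationary inequality~\cite{Miy11}, a large deviation lower
bound of Borovkov and Mogul'skii~\cite{BM}, and Markov additive processes.
Ignatiouk-Robert~\cite{IR} determines convergence domains and dominant
singularities for Green functions in the quadrant. Earlier results include
\cite{BM,FM,McD,Miy09}.

Here the second point follows from the triangle inequality, and the first
and third from one drift inequality (Lemma~\ref{drift}). We quote only two
results, the classical stability criterion and the transfer theorem of
singularity analysis; the proofs in \cite{LZ,KM1} need both as well.

Most of the ingredients are known. The drift inequality is standard, see
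Glynn and Zeevi~\cite{GZ}, and is close to the stationary inequality
of~\cite{Miy11}. Convexity in logarithmic coordinates is central
to~\cite{Miy09,KM2}, and inequalities for the kernel already replace the
Riemann surface in~\cite{KM1}. The series for $Y_0$ is the classical first
passage generating function. To the best of our recollection, this series
and Lyapunov functions made of two exponentials are both used in~\cite{IR},
and we claim neither. Harmonic functions of the walk with one boundary
removed go back at least to McDonald~\cite{McD} and Foley and
McDonald~\cite{FM}. What we add is the non-cancellation argument
(Lemma~\ref{strict} and Step~3 of Theorem~\ref{main}) and an arrangement
that treats all cases at once. The argument also shows that the oscillating
term is strictly smaller than the main term. In the notation of~\cite{KM1},
where the periodic factor is $1+b(-1)^n$ with $|b|\le1$, it gives $|b|<1$.

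Section~2 describes the model and Section~3 studies $Y_0$. Section~4 proves
the main theorem, and Section~5 deduces the boundary asymptotics. The
marginal and joint probabilities follow in Sections~6 and~7, and Section~8
has an example. A few statements in~\cite{LZ} need correction, which we
point out where they arise.

\section{The Random Walk and Its Fundamental Form}

We keep the notation of~\cite{LZ}. The walk is a Markov chain on
$\mathbb{Z}_+^2$ with increments $(i,j)\in\{0,\pm1\}^2$. Their law is
$p_{i,j}$ in the interior, $p^{(1)}_{i,j}$ on $S_1=\{(m,0):m\ge1\}$,
$p^{(2)}_{i,j}$ on $S_2=\{(0,n):n\ge1\}$, and $p^{(0)}_{i,j}$ at the origin.
Put $P(x,y)=\sum p_{i,j}x^iy^j$, $P_k(x,y)=\sum p^{(k)}_{i,j}x^iy^j$, and
define the polynomials
\[
 h=xy(P-1),\qquad h_1=x(P_1-1),\qquad h_2=y(P_2-1),\qquad h_0=P_0-1 .
\]
The means of $p$ and $p^{(k)}$ are $M=(M_x,M_y)$ and
$(M^{(k)}_x,M^{(k)}_y)$. A \emph{step} of a law is an increment of positive
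probability. A law is \emph{X-shaped} if $i+j$ is even for all its steps.
Every statement below has a \emph{mirror image}, obtained by exchanging the
coordinates.

\begin{assumption}\label{A1}
The walk is irreducible, aperiodic and positive recurrent, with stationary
distribution $\pi_{m,n}$.
\end{assumption}

\begin{assumption}\label{A2}
$M\ne0$, and the steps of $p$ lie in no closed half-plane bounded by a line
through the origin.
\end{assumption}

\begin{remark}
Assumption~\ref{A2} holds for every non-singular walk of genus~1. For such a
walk $h$ is irreducible and quadratic in each variable, and its discriminant
$D_1(x)$ with respect to $y$, viewed as a quartic, has four distinct zeros
in $\mathbb{C}\cup\{\infty\}$. If the steps lie in a half-plane, then three
consecutive neighbours of the origin are not steps. If these form a side of
the square, then $h$ loses a degree or has a factor $x$ or $y$. If they form
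a corner, then $D_1$ has a multiple zero at $0$ or $\infty$. Finally, $M=0$
gives a multiple zero at~$1$.
\end{remark}

\subsection{Stability}

We use the necessity half of the stability criterion
(\cite[Theorem~3.3.1]{FMM}, amended in \cite[Lemma~2.1]{KM2}).

\begin{theorem}\label{stab}
Under the assumptions above, the following statements and their mirror
images hold. If $M_y\ge0$, then $M_x<0$. If $M_y<0$, then
$M_xM_y^{(1)}-M_yM_x^{(1)}<0$. If $M_y^{(1)}=0$, then $M_x^{(1)}<0$.
\end{theorem}

\subsection{The fundamental form}

For a function $V$ on $\mathbb{Z}_+^2$, let $\cL V(z)$ be the expected change
of $V$ in one transition from $z$. For $e_{x,y}(m,n)=x^my^n$ we have
\begin{equation}\label{exp}
 \cL e_{x,y}(m,n)=x^{m-1}y^{n-1}h(x,y),\qquad
 \cL e_{x,y}(m,0)=x^{m-1}h_1(x,y)\qquad(m,n\ge1).
\end{equation}
Define
\[
 \pi(x,y)=\sum_{m,n\ge1}\pi_{m,n}x^{m-1}y^{n-1},\quad
 \pi_1(x)=\sum_{m\ge1}\pi_{m,0}x^{m-1},\quad
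 \pi_2(y)=\sum_{n\ge1}\pi_{0,n}y^{n-1},
\]
\begin{equation}\label{N}
 N(x,y)=h_2(x,y)\pi_2(y)+h_0(x,y)\pi_{0,0}
       =\sum_{n\ge0}\pi_{0,n}\,\cL e_{x,y}(0,n).
\end{equation}
Stationarity gives $\sum_z\pi_z\cL V(z)=0$ for bounded $V$. With $V=e_{x,y}$
this is the fundamental form
\begin{equation}\label{fund}
 -h(x,y)\pi(x,y)=h_1(x,y)\pi_1(x)+N(x,y),\qquad |x|,|y|\le1 .
\end{equation}

\section{The Small Root of the Kernel Equation}

Write $P(x,y)=A(x)y+B(x)+C(x)/y$. By Assumption~\ref{A2}, $A$ and $C$ are not
zero, and $P$ is a strictly convex function of $(\log x,\log y)$ that tends
to infinity at infinity and has minimum below $P(1,1)=1$. Hence
\[
 \rho(x)=\min_{y>0}P(x,y)=B(x)+2\sqrt{A(x)C(x)}
\]
is convex in $\log x$, and $\{\rho\le1\}$ is an interval $[x_2,x_3]$
containing $1$, with $\rho<1$ inside and $\rho'(x_3)>0$. We have $x_3>1$.
Indeed $\rho(1)<1$ if $M_y\ne0$; otherwise $M_x<0$, so $P(x,1)<1$ just to
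the right of $1$. Thus $x_3$ is the first zero of
$D_1=x^2\bigl((1-B)^2-4AC\bigr)$ to the right of $1$, as in~\cite{LZ}.

On the annulus $1\le|x|\le x_3$ we have
\begin{equation}\label{tri}
 |A(x)|\le A(|x|),\qquad |C(x)|\le C(|x|),\qquad |1-B(x)|\ge1-B(|x|)>0 .
\end{equation}
So $w=4AC/(1-B)^2$ satisfies $|w(x)|\le w(|x|)\le1$, and the root of
$h(x,\cdot)$ of smaller modulus is
\begin{equation}\label{Y}
 Y_0(x)=\frac{C(x)}{1-B(x)}\cdot\frac{2}{1+\sqrt{1-w(x)}},
\end{equation}
with the principal square root. The other root is $Y_1(x)$. Since
$h(1,1)=0$, we have $Y_0(1)\le1$. The mirror images of $x_3,Y_0,Y_1$ are
$y_3,X_0,X_1$.

\begin{lemma}\label{root}
\textbf{1.} On the annulus, $Y_0$ is the sum of a Laurent series with
non-negative coefficients. In particular it is convex in $\log x$ on
$[1,x_3]$, and $|Y_0(x)|\le Y_0(|x|)$.

\textbf{2.} If $|Y_0(x)|=Y_0(|x|)$, then $x>0$, or $x<0$ and $p$ is X-shaped.
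If $p$ is X-shaped, then $Y_0$ is odd.

\textbf{3.} $Y_0$ is analytic at every point of $1<|x|\le x_3$ except $x_3$
and, if $p$ is X-shaped, $-x_3$. Near $x_3$ it is an analytic function of
$t=\sqrt{1-x/x_3}$ with negative derivative at $t=0$.

\textbf{4.} If $1<x\le x_3$ and $y=Y_0(x)\ge1$, then $y<y_3$ and
$X_0(y)<x=X_1(y)$.
\end{lemma}

\begin{proof}
\textbf{1.} Expand $1/(1-B)$ in powers of $B$. The Taylor series of
$2/(1+\sqrt{1-w})$ has positive coefficients and converges for $|w|\le1$.

\textbf{2.} Write $x=u|x|$ and $Y_0(x)=vY_0(|x|)$ with $|u|=|v|=1$. From
$P(x,Y_0(x))=1=P(|x|,Y_0(|x|))$ we get $u^iv^j=1$ for every step of $p$.
These steps span the plane. If $p$ is not X-shaped, a unit step and any step
not parallel to it generate $\mathbb{Z}^2$, so $u=1$. If $p$ is X-shaped,
then $uv=u/v=1$, so $u=\pm1$. In that case $A$ and $C$ are odd and $B$ is
constant.

\textbf{3.} Formula \eqref{Y} is analytic where $w\ne1$. If $w(x)=1$, then
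$|x|=x_3$ and the three bounds in \eqref{tri} are attained, so part~2
applies. Since $\rho'(x_3)>0$, the zero of $1-w$ at $x_3$ is simple, which
gives the last claim.

\textbf{4.} As $P(1,1)=P(x,y)=1$, strict convexity gives
$x\,\partial_xP\log x+y\,\partial_yP\log y>0$ at $(x,y)$. At the smaller root
$\partial_yP\le0$. Hence $\partial_xP>0$, and $x$ is the larger of two
distinct positive roots of $P(\cdot,y)=1$.
\end{proof}

\section{Asymptotic Analysis of the Boundary Generating Functions}

\subsection{A Tauberian-like theorem and a drift inequality}

\begin{theorem}[{\cite[Theorem~VI.5]{FS}}]\label{transfer}
Let $F(x)=\sum F_nx^n$ be analytic in $|x|<R$ and at all points of $|x|=R$
outside a finite set $Z$, and let $\alpha\notin\{0,-1,-2,\dots\}$ be real.
Suppose that near each $\zeta\in Z$, $F$ is a meromorphic function of
$\sqrt{1-x/\zeta}$ and
\[
 F(x)=b_\zeta+c_\zeta(1-x/\zeta)^{-\alpha}
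      +O\bigl(|1-x/\zeta|^{1/2-\alpha}\bigr),
\]
where the constants may be zero. Then
$F_n=\Gamma(\alpha)^{-1}n^{\alpha-1}
\bigl(\sum_{\zeta\in Z}c_\zeta\zeta^{-n}+o(R^{-n})\bigr)$.
\end{theorem}

By compactness such an $F$ extends to a larger disc slit radially from the
points of $Z$, which is the analyticity required in~\cite{FS}.

\begin{lemma}\label{drift}
For every function $V\ge0$,
$\ \sum_z\pi_z(\cL V(z))^-\le\sum_z\pi_z(\cL V(z))^+$.
\end{lemma}

\begin{proof}
The function $V_k=\min(V,k)$ is bounded, so $\sum\pi_z\cL V_k(z)=0$. Also
$\cL V_k\le(\cL V)^+$, and $\cL V_k\to\cL V$ pointwise. Apply Fatou's lemma
to $(\cL V)^+-\cL V_k$.
\end{proof}

\begin{lemma}\label{strict}
Let $E$ be a set of states, and let $f\ge0$ and $s>0$ satisfy $\cL f=0$ and
$\cL s<0$ outside $E$. Suppose that $f/s$ is unbounded, but is bounded on the
set of states within one transition of $E$. Then
$\sum_{z\in E}\pi_z\cL f(z)>0$, provided this sum converges absolutely.
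\end{lemma}

\begin{proof}
Multiply $s$ by a constant so that $s\ge f$ within one transition of $E$, and
let $V=\min(f,s)$. Then $\cL V=\cL f$ on $E$ and $\cL V\le0$ outside $E$. At
a state where $s<f$ we have $\cL V\le\cL s<0$. Now apply Lemma~\ref{drift}.
\end{proof}

\subsection{The candidate singularities}

Let $\psi(x)=P_1(x,Y_0(x))$, so that $h_1(x,Y_0(x))=x(\psi(x)-1)$. Like
$Y_0$, the function $\psi$ is a Laurent series with non-negative
coefficients.

\begin{lemma}\label{zeros}
\textbf{1.} The equation $\psi=1$ has at most one solution $x^*$ in
$(1,x_3]$; put $x^*=\infty$ if there is none. We have $\psi(x)<1$ for
$x\in(1,x_3]$ with $x<x^*$, and $\psi'(x^*)>0$ if $x^*<x_3$.

\textbf{2.} The only other possible solution in $1<|x|\le\min\{x^*,x_3\}$ is
$-x^*$. It is a solution exactly when $x^*<\infty$ and both $p$ and $p^{(1)}$
are X-shaped, and then $\psi$ is even.
\end{lemma}

\begin{proof}
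\textbf{1.} By convexity in $\log x$, it suffices to show that $\psi<1$ just
to the right of $1$. We use Theorem~\ref{stab}. If $M_y^{(1)}=0$, then
$\psi(1)=1$ and $\psi'(1)=M_x^{(1)}<0$. Let $M_y^{(1)}>0$. If $M_y>0$, then
$Y_0(1)=C(1)/A(1)<1$, so $\psi(1)<1$. If $M_y\le0$, then $Y_0(1)=\psi(1)=1$
and
\[
 \psi'(1+)=M_x^{(1)}+M_y^{(1)}Y_0'(1+)<0,
\]
because $Y_0'=-\partial_xP/\partial_yP$ tends to $-M_x/M_y$ if $M_y<0$, and to
$-\infty$ if $M_y=0$.

\textbf{2.} At a solution, $1=|\psi(x)|\le\psi(|x|)\le1$. Hence $|x|=x^*$ and
$x^iY_0(x)^j=|x|^iY_0(|x|)^j$ for every step of $p^{(1)}$. If $M_y^{(1)}=0$,
then $(-1,0)$ is such a step, so $x=x^*$. Otherwise some step has $j=1$. By
Lemma~\ref{root}-2, either $x=x^*$, or $x=-x^*$ with $p$ X-shaped and
$(-1)^{i+j}=1$ for all steps of $p^{(1)}$. The converse holds because $Y_0$
is then odd.
\end{proof}

Let $y^*$ be the mirror image of $x^*$.

\begin{convention}\label{conv}
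Let $\tx$ be the solution of $Y_0(x)=y^*$ in $(1,x_3]$, and $\tx=\infty$ if
there is none. Let $\ty$ be its mirror image, and put
\[
 R=\min\{x^*,\tx,x_3\},\qquad \tR=\min\{y^*,\ty,y_3\}.
\]
\end{convention}

Since $Y_0(1)\le1<y^*$, convexity shows that the solution is unique, that
$Y_0(x)<y^*$ is equivalent to $x<\tx$ on $[1,x_3]$, and that $Y_0'(\tx)>0$ if
$\tx<x_3$. By Lemma~\ref{root}-4, a finite $\tx$ equals $X_1(y^*)$. This is
the point so named in~\cite{LZ}. The requirement $Y_0(\tx)=y^*$ is used in
the proofs there but is missing from their Convention~2; Section~8 shows that
it is needed.

\subsection{Convergence and interlace of $\pi_1$ and $\pi_2$}

\begin{lemma}\label{inter}
\textbf{1.} $\pi_1(x)$ converges for $|x|<R$, and $\pi_2(y)$ for $|y|<\tR$.

\textbf{2.} If $R<\tx$, then $Y_0(R)<\tR$. If $R=\tx$, then
$Y_0(R)=\tR=y^*<\min\{\ty,y_3\}$.

\textbf{3.} For $1<|x|<R$ we have $|Y_0(x)|<\tR$ and
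\begin{equation}\label{quot}
 \pi_1(x)=-\frac{N(x,Y_0(x))}{h_1(x,Y_0(x))}.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{1.} Fix $x\in(1,R)$. The number $y=\max\{1,Y_0(x)\}$ satisfies
$y<\min\{y^*,y_3\}$ and $X_0(y)<x$, by Lemma~\ref{root}-4 or because
$X_0(1)\le1$. Increase $y$ slightly, keeping these inequalities, and put
\[
 V(m,n)=x^mY_0(x)^n+X_0(y)^my^n .
\]
By \eqref{exp}, $\cL V=0$ in the interior. Since $X_0(y)<x$ and $Y_0(x)<y$,
\[
 \cL V(m,0)\sim\bigl(P_1(x,Y_0(x))-1\bigr)x^m,\qquad
 \cL V(0,n)\sim\bigl(P_2(X_0(y),y)-1\bigr)y^n ,
\]
where both brackets are negative by Lemma~\ref{zeros} and its mirror image.
So $(\cL V)^+$ has finite support, and Lemma~\ref{drift} gives
$\sum\pi_{m,0}x^m<\infty$. The claim on $\pi_2$ is the mirror image.

\textbf{2.} Let $y=Y_0(R)$. Then $y\le y^*$, with equality exactly when
$R=\tx$. It remains to show that $y<\min\{\ty,y_3\}$, and we may assume
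$y>1$. Lemma~\ref{root}-4 gives $y<y_3$ and $X_0(y)<R\le x^*$. The latter
means $y<\ty$.

\textbf{3.} By part~2 and convexity, $Y_0<\tR$ on $[1,R)$. Hence
$h_1(x,Y_0(x))\pi_1(x)+N(x,Y_0(x))$ is continuous on $1\le|x|<R$ and analytic
inside. It vanishes on $|x|=1$ by \eqref{fund}, so all its Laurent
coefficients are zero. By Lemma~\ref{zeros} we may divide.
\end{proof}

\subsection{Behaviour at the dominant singularities}

Let $Z=\{R,-R\}$ if $p$ is X-shaped, and $Z=\{R\}$ otherwise. Let $\nu=1$ if
$R<x_3$, and $\nu=1/2$ if $R=x_3$. For $\zeta\in Z$ put $\eta=Y_0(\zeta)$ and
$t=(1-x/\zeta)^\nu$. By Lemma~\ref{root}, $Y_0$ is analytic in $t$ near
$\zeta$. Define $q$ and $q_1$ by
\[
 Y_0(x)=\eta+qt+O(t^2),\qquad h_1(x,Y_0(x))=h_1(\zeta,\eta)+q_1t+O(t^2).
\]
If $R<x_3$, they are $-\zeta$ times the derivatives of the left sides at
$\zeta$. If $R=x_3$, then $q=-\eta\sqrt{\zeta w'(\zeta)}$ and
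$q_1=q\,\partial_yh_1(\zeta,\eta)$. Consider two conditions on $\zeta\in Z$:
\begin{description}
\item[(I)] $R=x^*$, and either $\zeta=R$ or $p^{(1)}$ is X-shaped;
\item[(II)] $R=\tx$, and either $\zeta=R$ or $p^{(2)}$ is X-shaped.
\end{description}
Under (II), put
\[
 \tL(\eta)=
 \frac{h_1(X_0(\eta),\eta)\pi_1(X_0(\eta))+h_0(X_0(\eta),\eta)\pi_{0,0}}
      {\eta\,\frac{d}{dy}h_2(X_0(y),y)\big|_{y=\eta}} .
\]
There are two degenerate configurations, in which an axis can be left only
through the origin:
\[
 \text{(E1)}\ \ M_y^{(1)}=0\text{ and }R=x^*=x_3;\qquad\qquad
 \text{(E2)}\ \ M_x^{(2)}=0\text{ and }R=\tx .
\]
In these the constants printed in~\cite{LZ} are undefined or zero. They are
settled in Proposition~\ref{degen}.

\begin{theorem}\label{main}
Suppose that neither (E1) nor (E2) holds.

\textbf{1.} The radius of convergence of $\pi_1$ is $R$, and $\pi_1$ is
analytic at all points of $|x|=R$ outside $Z$. Near $\zeta\in Z$ it is
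meromorphic in $t$, with the following expansion. Functions of $(x,y)$ are
evaluated at $(\zeta,\eta)$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|l|l|r|l}
\text{row}&\text{conditions at }\zeta&\pi_1(x)&k(\zeta)&c(\zeta)\\ \hline
1&\text{(I) only}&c(\zeta)t^{-1}+O(1)&1&-N/q_1\\
2&\text{(II) only}&c(\zeta)t^{-1}+O(1)&1&\eta h_2\tL(\eta)/(qh_1)\\
3&\text{both}&c(\zeta)t^{-2}+O(t^{-1})&2&\eta h_2\tL(\eta)/(qq_1)\\
4&\text{neither}&\pi_1(\zeta)+c(\zeta)t+O(t^2)&-1&-q\,\partial_y(N/h_1)
\end{array}
\]

\textbf{2.} We have $c(R)\ne0$. If $-R\in Z$, then $k(-R)\le k(R)$. If
$k(-R)=k(R)$, which we call the periodic case, then $|c(-R)|<|c(R)|$.
\end{theorem}

\begin{proof}
We run the argument first for all walks with $R<\tx$, and then for those with
$R=\tx$. In the first run, (II) fails and $\pi_2$ is analytic at $\eta$, by
Lemma~\ref{inter}. In the second run $\tR=y^*<\min\{\ty,y_3\}$, so the mirror
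image of the first run applies to $\pi_2$. It shows that $\pi_2$ is analytic
at $\eta$ unless (II) holds, in which case it is meromorphic there and
\begin{equation}\label{pole}
 \pi_2(y)=\frac{\tL(\eta)}{1-y/\eta}+O(1).
\end{equation}
It also shows that $\tL(y^*)\ne0$, and that $|\tL(-y^*)|<|\tL(y^*)|$ if (II)
holds at $-R$.

\medskip\noindent\textbf{Step 1: the expansions.}
Let $|x|=R$ and $x\notin Z$. By Lemmas~\ref{root}, \ref{zeros}
and~\ref{inter}, $Y_0$ is analytic at $x$, $|Y_0(x)|<Y_0(R)\le\tR$, and
$h_1(x,Y_0(x))\ne0$. So \eqref{quot} continues $\pi_1$ analytically to $x$.

At $\zeta\in Z$, the denominator of \eqref{quot} vanishes exactly when (I)
holds, and then $q_1\ne0$. For $\zeta=R<x_3$ this is Lemma~\ref{zeros}. For
$\zeta=R=x_3$ it follows from $q\ne0$ and the exclusion of (E1). For
$\zeta=-R$ it follows by parity. The numerator is analytic in $t$ unless (II)
holds. In that case $q\ne0$, and \eqref{pole} gives
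$N(x,Y_0(x))=-\eta h_2\tL(\eta)/(qt)+O(1)$. Dividing gives the table. The
claim on the radius will follow from $c(R)\ne0$, since $\nu=1/2$ when $R$
falls in row~4.

A condition that holds at $-R$ also holds at $R$. So $k(-R)\le k(R)$, with
equality exactly when $\pm R$ fall in the same row. In that case those of
$\eta,q,q_1,h_2$ that occur in the row have the same modulus at $\pm R$, by
parity. Moreover $|\psi(-R)|\le\psi(R)\le1$ gives
\begin{equation}\label{h1}
 |h_1(-R,Y_0(-R))|\ge|h_1(R,Y_0(R))| .
\end{equation}

\medskip\noindent\textbf{Step 2: part 2 when $R$ falls in row 2 or 3.}
The function $h_2(\cdot,y^*)$ is affine, and its slope is positive because
(E2) is excluded. It vanishes at $X_0(y^*)<R$, so $h_2(R,y^*)>0$. Part~2 now
follows from \eqref{h1} and the properties of $\tL$ listed above.

\medskip\noindent\textbf{Step 3: part 2 when $R$ falls in row 1 or 4.}
For $\zeta=R$, and in the periodic case also for $\zeta=-R$, define
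\[
 f_\zeta(m,n)=\begin{cases}
   \zeta^m\eta^n&\text{in row 1},\\
   (n+\beta_\zeta)\,\zeta^m\eta^n,\quad
     \beta_\zeta=-\eta\,\partial_yh_1/h_1,&\text{in row 4}.
 \end{cases}
\]
Then $\cL f_\zeta=0$ outside $E=\{m=0\}$. In row~1 this is \eqref{exp}, since
$h=h_1=0$ at $(\zeta,\eta)$. In row~4, apply $y\partial_y+\beta_\zeta$ to
\eqref{exp} and use $h=\partial_yh=0$. Put
$\kappa(f)=\sum_n\pi_{0,n}\cL f(0,n)$. For $f=f_\zeta$ the sum converges
absolutely, because $|\eta|<\tR$. By \eqref{N} it equals $N$ in row~1 and
$\eta\,\partial_yN+\beta_\zeta N$ in row~4. Hence
\[
 c(\zeta)=-\frac{\kappa(f_\zeta)}{q_1}\ \text{ in row 1},\qquad
 c(\zeta)=-\frac{q\,\kappa(f_\zeta)}{\eta h_1}\ \text{ in row 4}.
\]
By \eqref{h1}, it suffices to prove $\kappa(f)>0$ for $f=f_R$ and, in the
periodic case, for $f=f_R\pm f_{-R}$. These functions are non-negative: in
row~4, $\beta_R\ge0$ because $\psi(R)<1$, and $|\beta_{-R}|\le\beta_R$ by
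\eqref{h1} and because $\partial_yh_1$ has non-negative coefficients. Each of
them satisfies $f(m,1)\ge Y_0(R)R^m$ for all $m$ of at least one parity.

At $(R,Y_0(R))$, either $\partial_yP<0$, or $R=x_3$ and
$\partial_xP=\rho'(x_3)>0$. So there are $\xi\in(1,R)$ and $\theta>Y_0(R)$
with $P(\xi,\theta)<1$. Put
\[
 s(m,n)=\xi^m\bigl(\theta^n+KY_0(\xi)^n\bigr),\qquad K>0 .
\]
In the interior, $\cL s=(P(\xi,\theta)-1)\xi^m\theta^n<0$. On $S_1$,
\[
 \cL s=\xi^m\bigl(P_1(\xi,\theta)-1+K(\psi(\xi)-1)\bigr),
\]
which is negative for large $K$ because $\psi(\xi)<1$. The ratio $f/s$ is
bounded on $\{m\le1\}$ since $\theta>Y_0(R)$, and unbounded on $\{n=1\}$ since
$\xi<R$. Lemma~\ref{strict} gives $\kappa(f)>0$.
\end{proof}

Put $\alpha=k(R)\nu$. Its four values are the four cases of
\cite[Theorem~4.8]{LZ}:
\begin{description}
\item[Case 1] ($\alpha=1$): $\min\{x^*,\tx\}<x_3$ and $x^*\ne\tx$, or
 $x^*=\tx=x_3$;
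\item[Case 2] ($\alpha=1/2$): $\min\{x^*,\tx\}=x_3$ and $x^*\ne\tx$;
\item[Case 3] ($\alpha=-1/2$): $x_3<\min\{x^*,\tx\}$;
\item[Case 4] ($\alpha=2$): $x^*=\tx<x_3$.
\end{description}
For $\zeta=R$, and for $\zeta=-R$ in the periodic case, we obtain
\[
 \lim_{x\to\zeta}(1-x/\zeta)^\alpha\pi_1(x)=c(\zeta)\ \ \text{(Cases 1, 2, 4)},
 \qquad
 \lim_{x\to\zeta}\sqrt{1-x/\zeta}\;\pi_1'(x)=-\frac{c(\zeta)}{2\zeta}
 \ \ \text{(Case 3)}.
\]
These limits are the constants $c_{0,i}$ of~\cite{LZ}. For $c_{0,3}$ this is
the value reached in their proof; their statement shows a different power of
$\zeta$.

\begin{proposition}\label{degen}
\textbf{1.} If $M_x^{(2)}=0$, then outside $S_2$ the distribution $\pi$ is
proportional to that of the walk with $p^{(2)}$ replaced by the sure step
$(0,-1)$. For that walk $\tx=\infty$, so (E2) fails.

\textbf{2.} If (E1) holds and (E2) does not, then Theorem~\ref{main} holds
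with $q_1$ replaced by $-R\,\partial_xh_1$ at $\zeta=R$ and with the order
$k(R)$ of the pole in $t$ increased by one. Thus $\alpha=1$ if $R<\tx$, and
$\alpha=3/2$ if $R=\tx$.
\end{proposition}

\begin{proof}
\textbf{1.} Both walks leave $S_2$ only through the origin. So they make the
same expected number of visits to each state outside $S_2$ during an excursion
from the origin. The new walk is irreducible, and its excursions are no
longer than the old ones, so it is positive recurrent. If it is periodic,
average its transition matrix with the identity, which changes neither its
stationary distribution nor any of the roots. Since $P_2=1/y$, it has
$y^*=\infty$.

\textbf{2.} Here $h_1$ is a quadratic in $x$ alone, with zeros $1$ and $R$. So
the denominator of \eqref{quot} is $-R\,\partial_xh_1\,t^2+O(t^4)$ near $R$.
Nothing else in the proof changes.
\end{proof}

\section{Tail Asymptotics on the Boundary}

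From now on we exclude (E1) and (E2), to which Proposition~\ref{degen}
applies. The periodic case occurs exactly when $p$ is X-shaped, $p^{(1)}$ is
X-shaped if $R=x^*$, and $p^{(2)}$ is X-shaped if $R=\tx$. This rule
reproduces the five items of \cite[Theorem~5.1]{LZ}.

\begin{theorem}\label{bdry}
As $n\to\infty$,
\begin{equation}\label{tail}
 \pi_{n,0}\sim\frac{c(R)+(-1)^{n-1}c(-R)}{\Gamma(\alpha)}\,
 n^{\alpha-1}R^{1-n},
\end{equation}
where the term with $c(-R)$ is present only in the periodic case. The
coefficient is positive for both parities of $n$. The prefactor $n^{\alpha-1}$
is $1$, $n^{-1/2}$, $n^{-3/2}$ and $n$ in Cases 1--4, respectively.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{transfer} to part~1 of Theorem~\ref{main}. If
$k(-R)<k(R)$, the point $-R$ contributes only to the error term. By part~2 the
coefficient is never zero, so it is positive.
\end{proof}

\begin{remark}
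In Case~3, $c(\zeta)/\Gamma(-1/2)=\zeta c_{0,3}(\zeta)/\Gamma(1/2)$; the factor
$\zeta$ is missing in~\cite{LZ}. With the data of
Proposition~\ref{degen}-2, formula \eqref{tail} also holds under (E1), where
$R=\tx$ gives the prefactor $n^{1/2}$.
\end{remark}

\begin{remark}
If $p$, $p^{(1)}$ and $p^{(2)}$ are all X-shaped, the origin cannot be reached
from a state with $m+n$ odd. So item~5 of \cite[Theorem~5.1]{LZ} does not
occur under Assumption~\ref{A1}. One may instead let such a walk live on the
even states, with the conditions of Theorem~\ref{stab} in force. Then
$c(-R)=-c(R)$, and Step~3 with $f=f_R$ is unchanged. So the same proof gives
$c(R)\ne0$, and \eqref{tail} holds for even $n$.
\end{remark}

\section{Tail Asymptotics of the Marginals}

Let $\pi_n^{(1)}=\sum_j\pi_{n,j}$. Put $\sigma=X_1(1)$,
$d=\sigma\,\partial_xh(\sigma,1)$ and $H(x)=h_1(x,1)\pi_1(x)+N(x,1)$.

\begin{theorem}
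As $n\to\infty$, $\pi_n^{(1)}$ is equivalent to $d^{-1}\sigma^{1-n}$ times
\begin{description}
\item[(a)] $H(\sigma)$, if $1<\sigma<R$ and $Y_0(\sigma)<1$;
\item[(b)] $h_1(R,1)c(R)\,n$, if $\sigma=R<x_3$, $Y_0(R)<1$ and $M_y^{(1)}>0$;
\item[(c)] $h_1(R,1)c(R)\,n^{-1/2}/\Gamma(1/2)$, if $\sigma=R=x_3<x^*$;
\item[(d)] $N(R,1)$, if $\sigma=R=x_3=x^*$.
\end{description}
In all other cases $\pi_n^{(1)}\sim\gamma_n\,n^{\alpha-1}R^{1-n}$, where
$\gamma_n>0$ depends only on the parity of $n$ and is constant outside the
periodic case.
\end{theorem}

\begin{proof}
By \eqref{fund},
$G(x)=\sum_{n\ge1}\pi_n^{(1)}x^{n-1}=\pi_1(x)-H(x)/h(x,1)$. As $G$ is bounded
in the unit disc, the denominator matters only if $1<\sigma\le R$. In that
case $-h(x,1)\sim d(1-x/\sigma)$ with $d>0$. Also $1$ is a root of
$h(\sigma,\cdot)$, so $Y_0(\sigma)\le1$ and $\sigma\ne\tx$.

Let $\sigma<R$. If $Y_0(\sigma)=1$, then $H(\sigma)=0$ by \eqref{quot}, and $G$
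is analytic at $\sigma$. Otherwise choose $\theta$ between $Y_0(\sigma)$ and
$Y_1(\sigma)=1$. Lemma~\ref{strict} with $E=\{mn=0\}$, $f=\sigma^m$ and
$s=1+\sigma^m\theta^n$ gives $H(\sigma)>0$.

If $\sigma=R<x_3$, then $R=x^*$ is a simple pole of $\pi_1$, and
$h_1(R,1)=(1-Y_0(R))\,\partial_yh_1$. So $G$ has a double pole in case (b), and
at most a simple pole otherwise.

If $\sigma=R=x_3$, then $Y_0(R)=1$. In case (c), \eqref{quot} gives $H(R)=0$,
so $H=h_1(R,1)c(R)t+O(t^2)$ with a non-zero coefficient. In case (d),
$h_1(x,1)=O(t^2)$, so $H=N(R,1)+O(t)$, and $N(R,1)=-q_1c(R)\ne0$.

In (a)--(d) the singularity at $\sigma$ dominates all others. In the remaining
cases $G$ is no more singular than $\pi_1$, and $\gamma_n>0$ because
$\pi_n^{(1)}\ge\pi_{n,0}$. Apply Theorem~\ref{transfer}.
\end{proof}

Case (c) corrects Case~D of \cite[Theorem~6.1]{LZ}, which asserts a purely
geometric decay; the constant given there is a multiple of $H(R)=0$.

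\section{Tail Asymptotics along a Fixed Row}

Define rational functions $u_j$ by
$\sum_{j\ge1}u_j(x)y^{j-1}=-h_1(x,y)/h(x,y)$. For $\zeta\in Z$ and
$\eta_1=Y_1(\zeta)$, factoring $h(\zeta,\cdot)$ gives
\begin{equation}\label{u}
 u_j(\zeta)=\frac1{\zeta A(\zeta)}\Bigl(\eta_1^{-j}\,\partial_yh_1(\zeta,\eta)
 -h_1(\zeta,\eta)\sum_{i=1}^j\eta^{-i}\eta_1^{\,i-j-1}\Bigr).
\end{equation}
If $M_y^{(1)}=0$, we assume in this section that $R<x^*$. This loses nothing,
by the mirror image of Proposition~\ref{degen}-1.

\begin{theorem}
For fixed $j\ge1$, as $n\to\infty$,
\[
 \pi_{n,j}\sim\frac{u_j(R)c(R)+(-1)^{n-1}u_j(-R)c(-R)}{\Gamma(\alpha)}\,
 n^{\alpha-1}R^{1-n},
\]
where the second term is present only in the periodic case.
\end{theorem}

\begin{proof}
Let $\varphi_j(x)=\sum_{n\ge1}\pi_{n,j}x^{n-1}$. We have
$-h=x(y-Y_0)(g-Ay)$, where $g=1-B-AY_0=(1-B)(1+\sqrt{1-w})/2$ has no zero on
$1\le|x|\le x_3$. For $|x|=1$, subtract from \eqref{fund} its value at
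$y=Y_0(x)$ and divide by $y-Y_0(x)$:
\[
 x(g-Ay)\,\pi(x,y)=\pi_1(x)\,\partial_yh_1
 +\frac{N(x,y)-N(x,Y_0(x))}{y-Y_0(x)} .
\]
Comparing powers of $y$ expresses $\varphi_1,\varphi_2,\dots$ in turn through
$\pi_1(x)$ and power series in $Y_0(x)$ of radius at least $\tR$, with division
only by $xg$. These expressions are continuous on $1\le|x|<R$ and analytic on
$1<|x|\le R$ outside $Z$. By Morera's theorem they continue $\varphi_j$.

Dividing \eqref{fund} by $-h$ gives $\varphi_j=u_j\pi_1+v_j$, where $u_j$ and
$v_j$ are rational with poles only at zeros of $h(x,0)=xC(x)$. No such zero
lies in $Z$. Theorems~\ref{main} and~\ref{transfer} now give the formula,
provided its coefficient is not zero.

If $M_y^{(1)}>0$, a fixed path of $j$ upward steps gives
$\pi_{n,j}\ge\varepsilon\pi_{n-l,0}$ for large $n$, with fixed $\varepsilon>0$
and $l$. So the coefficient is non-zero by Theorem~\ref{bdry}. If
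$M_y^{(1)}=0$, then by \eqref{u}, $u_j(\zeta)$ is $h_1(\zeta,\eta)$ times a
non-zero factor whose modulus does not depend on $\zeta\in Z$. Steps~2 and~3 of
Theorem~\ref{main} show that $h_1(\zeta,\eta)c(\zeta)$ is non-zero at $R$ and,
in the periodic case, of smaller modulus at $-R$.
\end{proof}

\section{An Example and Concluding Remarks}

\textbf{Example.} Take two independent $M/M/1$ queues, uniformized so that
$\lambda_1+\lambda_2+\mu_1+\mu_2=1$, with loads $r_k=\lambda_k/\mu_k<1$. Then
$\psi(x)-1=\mu_2(1-1/Y_0(x))$. Hence $x^*=1/r_1<x_3$ and $Y_0(x^*)=1$, and
likewise $y^*=1/r_2$. Since $Y_0\le r_2^{-1/2}<y^*$, we have $\tx=\infty$ and
$R=x^*$. Row~1 applies, with
\[
 N(R,1)=(R-1)\lambda_1(1-r_1),\qquad
 q_1=-R^2\lambda_1\frac{1-r_1}{1-r_2}.
\]
Theorem~\ref{bdry} gives $\pi_{n,0}\sim(1-r_1)(1-r_2)r_1^n$, in agreement with
the product form. Here $X_1(y^*)=x^*$. Defining $\tx=X_1(y^*)$ without
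requiring $Y_0(\tx)=y^*$ would therefore put this walk wrongly in Case~4.

\medskip
The proof continues $\pi_1$ only across its circle of convergence, which is all
that tail asymptotics require. It does not recover the meromorphic continuation
to the whole cut plane proved in~\cite{FIM}. As in~\cite{LZ}, the rate $R$ and
the exponent $\alpha$ are explicit in the transition probabilities, while the
constants involve values of the unknown generating functions.

\begin{thebibliography}{99}

\bibitem{BM} Borovkov, A.A. and Mogul'skii, A.A. (2001) Large deviations for
Markov chains in the positive quadrant, \textit{Russian Math. Surveys},
\textbf{56}, 803--916.

\bibitem{DM} Dai, J.G. and Miyazawa, M. (2011) Reflecting Brownian motion in
two dimensions: exact asymptotics for the stationary distribution,
\textit{Stochastic Systems}, \textbf{1}, 146--208.

\bibitem{FIM} Fayolle, G., Iasnogorodski, R. and Malyshev, V. (1999)
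\textit{Random Walks in the Quarter-Plane}, Springer.

\bibitem{FMM} Fayolle, G., Malyshev, V.A. and Menshikov, M.V. (1995)
\textit{Topics in the Constructive Theory of Countable Markov Chains},
Cambridge University Press.

\bibitem{FS} Flajolet, P. and Sedgewick, R. (2009) \textit{Analytic
Combinatorics}, Cambridge University Press.

\bibitem{FM} Foley, R.D. and McDonald, D.R. (2005) Bridges and networks: exact
asymptotics, \textit{Ann. Appl. Probab.}, \textbf{15}, 542--586.

\bibitem{GZ} Glynn, P.W. and Zeevi, A. (2008) Bounding stationary expectations
of Markov processes, \textit{IMS Collections}, \textbf{4}, 195--214.

\bibitem{IR} Ignatiouk-Robert, I. (2023) A classification of asymptotic
behaviors of Green functions of random walks in the quadrant,
arXiv:2311.06652.

\bibitem{KM1} Kobayashi, M. and Miyazawa, M. (2012) Revisit to the tail
asymptotics of the double QBD process: refinement and complete solutions for
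the coordinate and diagonal directions, arXiv:1201.3167.

\bibitem{KM2} Kobayashi, M. and Miyazawa, M. (2014) Tail asymptotics of the
stationary distribution of a two dimensional reflecting random walk with
unbounded upward jumps, \textit{Adv. Appl. Probab.}, \textbf{46};
arXiv:1212.0603.

\bibitem{LZ} Li, H. and Zhao, Y.Q. (2018) A kernel method for exact tail
asymptotics --- random walks in the quarter plane, \textit{Queueing Models and
Service Management}, \textbf{1}(1), 95--129. Statements and numbering refer to
arXiv:1505.04425.

\bibitem{McD} McDonald, D.R. (1999) Asymptotics of first passage times for
random walk in an orthant, \textit{Ann. Appl. Probab.}, \textbf{9}, 110--145.

\bibitem{Miy09} Miyazawa, M. (2009) Tail decay rates in double QBD processes
and related reflected random walks, \textit{Math. Oper. Res.}, \textbf{34},
547--575.

\bibitem{Miy11} Miyazawa, M. (2011) Light tail asymptotics in multidimensional
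reflecting processes for queueing networks, \textit{TOP}, \textbf{19},
233--299.

\bibitem{Zhao} Zhao, Y.Q. (2021) Kernel method --- an analytic approach for
tail asymptotics in stationary probabilities of 2-dimensional queueing systems,
arXiv:2101.11661.

\end{thebibliography}
\end{document}
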